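\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\journal{Physics Letters A}

\begin{document}
\begin{frontmatter}

\title{Kinetic Theory of the Laser Singular Theta-Pinch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic field of the ion-acoustic vortex driven by two counter-propagating singular laser beams is calculated from the electron kinetic equation of a Lorentz plasma, with no adjustable parameters. It is shown that a periodic wave of arbitrary amplitude and shape entrains a fraction $0<\eta<1$ of the electrons. This fraction grows monotonically with the mean free path between two explicit limits. For a vortex wider than the mean free path this gives the stationary field and a ceiling on it which holds at every amplitude. For a weak wave the time-dependent field is obtained at any ratio of the mean free path to the beam radius. The known fluid law of field generation is found to hold in the collisionless limit and to be too large by a factor $32/3\pi$ in the collisional one. For the setup originally proposed the axial field is of the order of one gauss instead of $10^4$ G. A kilogauss configuration with a high topological charge is evaluated.
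\end{abstract}

\end{frontmatter}

\section{Introduction}

Stimulated Brillouin scattering (SBS) couples two light waves in a plasma to an ion-acoustic wave (IAW) \cite{Kruer}. When the light carries orbital angular momentum \cite{Allen}, the IAW takes up the difference of the two topological charges and becomes a vortex \cite{Mendonca,Patel}. Okulov \cite{Okulov} proposed to use this vortex as a microscopic solenoid. He predicted an axial field of about $10^4$ G for two phase-conjugated Laguerre-Gaussian (LG) beams colliding in a plasma jet. The estimate rests on three assumptions. The imbalance of the electron and ion currents is a free parameter, the current follows the solid-body rotation of the interference pattern, and the induced electric field is ignored.

The purpose of the present paper is to remove all three assumptions. The physical picture is simple. The potential wells of the wave push the electrons along the normal to the wavefront, and collisions with ions hold them back. The net current equals that of a fraction $\eta$ of the electrons moving with the phase velocity. We derive an exact expression for $\eta$ and prove sharp two-sided bounds on it, for any amplitude, any waveform and any ratio of the wavelength to the mean free path. We then find the magnetic field and its growth in time. In a hot jet an electron may leave the beam before it collides, so for a weak wave we also solve the problem without a local Ohm's law.

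The closest earlier results on the field are of second order in the wave amplitude. Shi et al. \cite{Shi} and Blackman et al. \cite{Blackman} found the field of an undamped twisted Langmuir wave from a cold-plasma current. The latter authors showed that its azimuthal component dominates. Ochs and Fisch calculated the force which a Landau-damped IAW exerts on electrons and estimated the collisionless saturation of the current \cite{Ochs1}. They obtained a magnetic field by inserting this force into the frictionless fluid equation \cite{Ochs2}. Trapping with weak collisions is a classical subject for shallow plane waves \cite{Zakharov,Galperin}, and complete entrainment by intense sound is known in semiconductors \cite{Govorov}. Our tools are borrowed from other problems. They are the variational and monotonicity arguments of neoclassical transport and convective diffusion \cite{vanRij,Avellaneda,Fannjiang}, the passing-particle solution of the banana regime \cite{Helander}, and the adjoint method of current drive theory \cite{Fisch}.

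Axial fields also arise from the absorption of photon spin \cite{Haines} or orbital angular momentum \cite{Ali}, and they reach the kilotesla range in simulations at relativistic intensity \cite{Longman}. Absorption of light is not considered here. Its torque cancels between two phase-conjugated beams of equal intensity.

\section{Helical interference pattern and the kinetic equation for electrons}

Near their common waist of radius $D$ the pump and Stokes beams are
\begin{equation}
E_{p,s}\propto \rho^{\ell/2}\exp\left[-\rho/2\pm i(k_{p,s}z+\ell\theta)-i\Omega_{p,s}t\right],
\qquad \rho=2r^2/D^2 .
\end{equation}
Their interference pattern depends only on $r$ and on the phase
\begin{equation}
\psi=kz+M\theta-\Omega t,\qquad
{\bf K}=\nabla\psi=k\,{\bf e}_z+\frac{M}{r}\,{\bf e}_\theta ,
\end{equation}
where $k=k_p+k_s$, $M=2\ell>0$ and $\Omega=\Omega_p-\Omega_s$. We write $u=\Omega/K$ for the local phase velocity and $c_s=\Omega/k$. We consider a driven wave with the same symmetry. The electrostatic and ponderomotive energies of an electron then add up to a function $U(r,\psi)$. A bar will denote the average over a period. At any amplitude the mean force on the electrons obeys
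\begin{equation}
(F_z,F_\theta)=-(k,\,M/r)\;\overline{n\,\partial_\psi U} .
\end{equation}
Thus a paraxial vortex pushes the electrons mainly along its axis, although its crests rotate with the large speed $\Omega r/M$.

The electrons, of charge $-e$ and mass $m$, are described by
\begin{equation}
\label{kin}
\partial_t f+{\bf v}\cdot\nabla f-\frac{\nabla U+e{\bf E}}{m}\cdot\partial_{\bf v}f
=\frac{\nu}{2}\,\Delta_{\rm ang}f .
\end{equation}
Here ${\bf E}$ is the slow mean field, and $\Delta_{\rm ang}$ is the Laplacian on the sphere of velocity directions in the local rest frame of the ions. The Coulomb frequency is
\begin{equation}
\label{nu}
\nu=\kappa n/v^3,\qquad \kappa\bar n=3\sqrt{\pi/2}\;\nu_0v_T^3 ,
\end{equation}
where $v_T=\sqrt{T/m}$ and $\nu_0$ is the usual electron-ion collision frequency. The mean free path is $\lambda=v_T/\nu_0$.

This is the Lorentz model, appropriate for ion charge $Z\gg1$. Electron-electron collisions serve only to maintain a Maxwellian background of uniform temperature $T$. The plasma is quasi-neutral, the mean ion flow is neglected, and the generated field is assumed too weak to magnetize the electrons. The density wave $n(r,\psi)$ is regarded as given, so we need not specify how the ions damp or saturate it.

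For $\Omega=0$ and ${\bf E}=0$, Eq.~(\ref{kin}) has the currentless solution
\begin{equation}
f_0\propto\exp(-H/T),\qquad H=mv^2/2+U,\qquad n\propto\exp(-U/T).
\end{equation}
We work to first order in ${\bf E}$ and in $u/v_T$, which is about $0.02$ for an IAW. The ratio $U/T$ is arbitrary.

\section{Entrainment of electrons by an ion-acoustic wave of arbitrary amplitude}
\label{sec:drag}

Consider first a smooth plane periodic wave travelling along $x$. In its rest frame $U(x)$ is static, and the ion velocity $V$ satisfies the continuity equation $nV=-\bar nu$. We put $f=f_0(1+g)$ and use the variables $x$, $H$ and $\xi=v_x/v$, so that $v=\sqrt{2(H-U)/m}$ depends on $x$. The collision term annihilates a Maxwellian drifting with the ions. Its action on $f_0$ is therefore $f_0m\nu Vv_x/T$, and Eq.~(\ref{kin}) becomes
\begin{equation}
\label{cell}
(A+S)g=\frac{v\xi X}{T},\qquad X=m\nu V-eE=-\frac{m\kappa\bar nu}{v^3}-eE,
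\end{equation}
\begin{equation}
A=v\xi\,\partial_x+v'(1-\xi^2)\,\partial_\xi,\qquad
S=-\frac{\nu}{2}\,\partial_\xi(1-\xi^2)\,\partial_\xi ,
\end{equation}
where $v'=\partial_xv$. The energy shells are decoupled. On each shell define
\begin{equation}
\langle a,b\rangle=\overline{\frac v2\int_{-1}^1ab\,d\xi},\qquad
\|a\|^2=\langle a,Sa\rangle .
\end{equation}
The operator $S$ is symmetric and nonnegative. It preserves parity in $\xi$ and annihilates isotropic functions. The operator $A$ reverses parity, and it is antisymmetric because
\begin{equation}
\label{div}
vAg=\partial_x(v^2\xi g)+\partial_\xi\left[vv'(1-\xi^2)g\right].
\end{equation}

Integration of (\ref{cell}) over $\xi$ with the help of (\ref{div}) shows that the flux $J=\frac12v^2\int\xi g\,d\xi$ does not depend on $x$. For $H<U_{\max}$ it vanishes at the turning points and hence everywhere. For $H>U_{\max}$ we write $X=\bar X+\partial_x\zeta$ with a periodic function $\zeta(x)$. Since $(A+S)\zeta=v\xi\,\partial_x\zeta$, the solution is
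\begin{equation}
\label{chi}
g=(\zeta+\bar X\chi)/T,\qquad (A+S)\chi=v\xi .
\end{equation}
The isotropic part $\zeta$ carries no flux. Thus the modulated friction acts on each shell exactly as a uniform force:
\begin{equation}
J=\bar XG/T,\qquad G(H)=\langle v\xi,\chi\rangle=\|\chi\|^2 .
\end{equation}
The total electron flux is $(4\pi/m)\int f_0J\,dH$. The mean density, after integration by parts, is $(4\pi/3T)\int f_0\overline{v^3}\,dH$, with $v=0$ in forbidden regions. Adding the ion current $-e\bar nu$, we obtain the net current, which is the same in the laboratory frame:
\begin{equation}
\label{ohm}
j=\sigma_\parallel E-e\bar nu\,\eta,\qquad
\sigma_\parallel=\frac{3\bar ne^2}{mN}\int_{U_{\max}}^\infty {\rm e}^{-H/T}G\,dH,
\end{equation}
\begin{equation}
\label{eta}
\eta=1-\frac{3\kappa\bar n}{N}\int_{U_{\max}}^\infty {\rm e}^{-H/T}\,\overline{v^{-3}}\,G\,dH,
\qquad N=\int {\rm e}^{-H/T}\,\overline{v^3}\,dH .
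\end{equation}
One nonnegative function $G$ determines both the conductivity and the entrained fraction.

Let the mean free path be multiplied by $L$ at a fixed waveform, so that $S\to S/L$. After the rescaling $\chi\to L\chi$, formula (\ref{eta}) keeps its form, with $G$ computed from $(LA+S)\chi=v\xi$. Let $\chi_1$ and $\chi_2$ be the parts of $\chi$ odd and even in $\xi$. By parity, $\chi_1-\chi_2$ solves the adjoint equation. Differentiating with respect to $L$, we find
\begin{equation}
\label{mono}
L\frac{dG}{dL}=-\langle\chi_1-\chi_2,LA\chi\rangle
=-\langle\chi_1-\chi_2,v\xi-S\chi\rangle=-2\|\chi_2\|^2\le0 .
\end{equation}
Hence \emph{$\eta$ is a nondecreasing function of the mean free path}.

To find its range, take an odd function $\varphi_1$ and an even function $\varphi_2$. Then
\begin{align}
G&\le\|\varphi_1\|^2+\|\varphi_2\|^2
&&\text{if}\quad LA\varphi_2+S\varphi_1=v\xi,\label{up}\\
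G&\ge\frac{\langle\varphi_1,v\xi\rangle^2}{\|\varphi_1\|^2+\|\varphi_2\|^2}
&&\text{if}\quad LA\varphi_1+S\varphi_2=0.\label{low}
\end{align}
Indeed, take the product of either condition with $\chi$ and use $LA\chi=v\xi-S\chi$. This shows that $\langle\varphi_1+\varphi_2,S\chi\rangle$ equals $G$ in the first case and $\langle\varphi_1,v\xi\rangle$ in the second. Both bounds then follow from the Cauchy-Schwarz inequality.

Choose first
\begin{equation}
\label{Gh}
\varphi_1=3G_h\,\xi/v^2,\qquad G_h=\left(3\,\overline{\nu/v^3}\right)^{-1},
\end{equation}
for which $\|\varphi_1\|^2=\langle\varphi_1,v\xi\rangle=G_h$. We have $v\xi-S\varphi_1=v\xi(1-3G_h\nu/v^3)$, and the bracket has zero mean. The condition in (\ref{up}) is therefore met by an isotropic $\varphi_2$, so $G\le G_h$. Also $A\varphi_1\propto1-3\xi^2$, so the condition in (\ref{low}) is met by $\varphi_2=-LA\varphi_1/3\nu$. This gives $G\ge G_h-O(L^2)$. Thus $G\to G_h$ in the hydrodynamic limit $L\to0$ of the model.

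Next choose $\varphi_2=0$, so that $A\varphi_1=0$. Such a $\varphi_1$ is constant on orbits. Being odd, it vanishes on trapped orbits. On passing orbits it equals ${\rm sign}(\xi)\Psi(b)$, where $b=v^2(1-\xi^2)<v_m^2$ and $v_m=\min_xv$. A finite norm requires $\Psi(v_m^2)=0$. Changing the variable from $\xi$ to $b$ gives
\begin{equation}
\langle\varphi_1,v\xi\rangle=-\frac12\int_0^{v_m^2}b\Psi'\,db,\qquad
\|\varphi_1\|^2=\int_0^{v_m^2}b\;\overline{\nu\sqrt{v^2-b}}\;\Psi'^2\,db .
\end{equation}
The ratio in (\ref{low}) is largest for $\Psi'\propto1/\overline{\nu\sqrt{v^2-b}}$. Hence
\begin{equation}
\label{Gt}
G\ge G_t=\frac14\int_0^{v_m^2}\frac{b\,db}{\overline{\nu\sqrt{v^2-b}}}>0 .
\end{equation}

This bound is approached as $L\to\infty$. To see it, put $\varphi_2=\varphi/L$ in (\ref{up}), with a fixed smooth even $\varphi$. Since $S$ is invertible on odd functions, $\lim G\le\|S^{-1}v\xi-S^{-1}A\varphi\|^2$. The infimum over $\varphi$ is the squared length of the projection of $S^{-1}v\xi$ on the orthogonal complement of all $S^{-1}A\varphi$, taken in the product $\langle\cdot,S\cdot\rangle$. That complement consists of the odd solutions of $A\varphi_1=0$. The squared length of the projection is therefore the maximum $G_t$ just found.

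We substitute (\ref{Gh}) and (\ref{Gt}) into (\ref{eta}) and introduce
\[
y(x)=\frac{H-U}{T}=y_0+\ln\frac{n(x)}{n_{\min}},\qquad 0<y_0<\infty .
\]
The two limits of $\eta$ depend only on the density profile:
\begin{align}
\eta_h&=1-\frac{4}{3\sqrt\pi}\int_0^\infty
\frac{\overline{y^{-3/2}}}{\overline{{\rm e}^yy^{-3}}}\,dy_0,\label{etah}\\
\eta_t&=1-\frac{1}{\sqrt\pi}\int_0^\infty dy_0\;\overline{y^{-3/2}}
\int_0^{y_0}\frac{b\,db}{\overline{{\rm e}^yy^{-3/2}\sqrt{y-b}}}.\label{etat}
\end{align}

It remains to show that $\eta_h>0$. Let $[\,\cdot\,]$ be the average over a period with the weight $W={\rm e}^yy^{-3}$, and let $P(y)=\int_y^\infty t^{3/2}{\rm e}^{-t}dt$. The integrand in (\ref{etah}) is $-[P']$. Since $W'/W=1-3/y$,
\begin{equation}
\frac{d[P]}{dy_0}=[P']-3C,\qquad C=[P/y]-[P]\,[1/y].
\end{equation}
Both $P$ and $1/y$ decrease with $y$. Their covariance $C$ is therefore positive unless $n$ is uniform. Using $P\le P(0)=3\sqrt\pi/4$, we get
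\begin{equation}
\label{pos}
\eta_h=1-\frac{[P]_{y_0\to0}}{P(0)}+\frac{3}{P(0)}\int_0^\infty C\,dy_0>0 .
\end{equation}
Thus, for every nonuniform wave and every mean free path,
\begin{equation}
\label{main}
0<\eta_h\le\eta\le\eta_t<1 ,
\end{equation}
and neither $\eta_h$ nor $\eta_t$ can be improved. The electrons always follow the wave and on average never overtake it.

Deep modulation entrains all the electrons. By the Cauchy-Schwarz inequality the integrand in (\ref{etah}) is at most ${\rm e}^{-y_0/2}\,\overline W^{\,-1/2}$. If a fixed profile $U$ is multiplied by a growing factor, then $\overline W\to\infty$ uniformly in $y_0$, so $\eta_h\to1$.

For a shallow wave $n=\bar n(1+\varepsilon\cos Kx)$, $\varepsilon\ll1$, we have $C\simeq\frac12\varepsilon^2y_0^{-1/2}{\rm e}^{-y_0}$ in (\ref{pos}). In (\ref{etat}) the factors ${\rm e}^y$ and $y^{-3/2}$ may be taken at $y_0$, with an error $O(\varepsilon)$. The substitution $y_0-b=2\varepsilon(p^{-2}-1)$ gives $\overline{\sqrt{y-b}}=2\sqrt{2\varepsilon}\,\mathsf E(p)/\pi p$, where $\mathsf E$ is the complete elliptic integral of the second kind. The leading correction comes from $b$ close to $y_0$:
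\begin{equation}
\int_0^{y_0}\frac{b\,db}{\overline{\sqrt{y-b}}}\simeq\frac43y_0^{3/2}-2c_0y_0\sqrt{2\varepsilon},
\qquad
c_0=1-\int_0^1\left(\frac{\pi}{2\mathsf E}-1\right)\frac{dp}{p^2}.
\end{equation}
The constant $c_0\approx0.689$ is known from the tokamak trapped fraction, where $3c_0/\sqrt2\approx1.46$ \cite{Helander}. Consequently
\begin{equation}
\label{small}
\eta_h\simeq2\varepsilon^2,\qquad
\eta_t\simeq2c_0\sqrt{2\varepsilon/\pi}\approx1.10\sqrt\varepsilon .
\end{equation}

\section{Configuration of the magnetic field of a wide ion-acoustic vortex}
\label{sec:local}

Let the radial scale of the vortex be large compared with $\lambda$ and $1/K$. To leading order the vortex is a plane wave with wave vector ${\bf K}$ at each radius. By (\ref{ohm}) the driven current is
\begin{equation}
\label{jd}
{\bf j}^d=-e\bar n\eta\,\frac{\Omega{\bf K}}{K^2},\qquad
\frac{j^d_\theta}{j^d_z}=\frac{M}{kr}.
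\end{equation}
The neglected gradient terms cannot mask the small component $j_\theta^d$. In the variables $(r,\psi)$ the charge enters (\ref{kin}) only through $(M/r)\partial_\psi$, and the reflection $\theta\to-\theta$ makes $j_\theta$ odd in $M$. Every correction to $j_\theta$ therefore contains the same factor $M/Kr$.

The ratio (\ref{jd}) is the reciprocal of the solid-body ratio used in \cite{Okulov}, and it agrees with that found for a weak Langmuir vortex \cite{Blackman}. The flow is mainly azimuthal only for $kr\ll M$, as for co-propagating beams of opposite charges.

In the stationary state of a long column without applied voltage, $E_\theta=E_z=0$. Amp\`ere's law gives
\begin{equation}
\label{Bst}
B_z=-\mu_0e\Omega M\int_r^\infty\frac{\bar n\eta\,r'dr'}{k^2r'^2+M^2},\qquad
B_\theta=-\frac{\mu_0e\Omega k}{r}\int_0^r\frac{\bar n\eta\,r'^3dr'}{k^2r'^2+M^2}.
\end{equation}
Both kernels have a fixed sign, so (\ref{main}) bounds each component from above and below. If the wave is confined to $r<R$ and $\bar n\le n_0$, then at any amplitude
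\begin{equation}
\label{ceil}
|B_z|<\frac{MB_*}{2}\ln\left(1+\frac{k^2R^2}{M^2}\right),\qquad
B_*=\frac{\mu_0en_0c_s}{k}.
\end{equation}
Within the model this ceiling is approached for deep modulation. The laser intensity does not enter it.

For a shallow paraxial wave in a plasma of uniform density $n_0$ the field has a closed form. The amplitude follows the LG beat,
\begin{equation}
\label{prof}
\varepsilon(r)=\varepsilon_0(\rho/\ell)^\ell\,{\rm e}^{\ell-\rho}.
\end{equation}
Put $\eta=\eta_0(\varepsilon/\varepsilon_0)^\beta$. Here $\beta=1/2$ in the trapping limit (\ref{small}), and $\beta=2$ for a weak wave. Then
\begin{equation}
\label{BLG}
B_z^{\rm st}(r)=-B_*\,\ell\,\eta_0\left(\frac{{\rm e}}{\beta\ell}\right)^{\beta\ell}
\Gamma(\beta\ell,\beta\rho),
\end{equation}
where $\Gamma$ is the upper incomplete gamma function.

This field builds up slowly. To leading order in $\varepsilon$ the conductivity has the unperturbed value $\sigma=32n_0e^2/3\pi m\nu_0$. Let the wave be switched on at $t=0$. For $\nu_0t\gg1$, the laws of Faraday, Amp\`ere and Ohm give
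\begin{equation}
\label{diff}
\mu_0\sigma\,\partial_tB_z=\nabla^2(B_z-B_z^{\rm st}),\qquad B_z|_{t=0}=0 .
\end{equation}
Thus $B_z-B_z^{\rm st}$ obeys the heat equation. On the axis, the heat kernel and one integration by parts yield
\begin{equation}
\label{Bt}
B_z(0,t)=\mu_0\int_0^\infty j_\theta^d\,{\rm e}^{-\mu_0\sigma r^2/4t}dr
=B_z^{\rm st}(0)\left(1+\frac{t_D}{\beta t}\right)^{-\beta\ell},
\end{equation}
where $t_D=\mu_0\sigma D^2/8$. For $t\ll t_D$ the induced current almost cancels the driven one, and ${\bf B}\simeq(t/\sigma)\nabla\times{\bf j}^d$.

\section{Magnetic field of a weak vortex for an arbitrary ratio of mean free path to radius}
\label{sec:nonlocal}

We now drop the condition $\lambda\ll D$ and take $k\lambda\gg1$, as is usual in SBS. Trapping is negligible if the bounce frequency $kv_T\sqrt\varepsilon$ is below the detrapping rate $\nu_0/\varepsilon$, that is, if $\varepsilon^{3/2}k\lambda\ll1$. Let
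\begin{equation}
-\frac UT={\rm Re}\left[Q\,{\rm e}^{i(kz-\Omega t)}\right],\qquad
Q=\sum_{\bf p}Q_{\bf p}\,{\rm e}^{i{\bf p}\cdot{\bf r}_\perp},\qquad p\ll k .
\end{equation}
The envelope varies slowly compared with $\Omega$ and is otherwise arbitrary, so it may also describe a speckle. For a single vortex $Q=\varepsilon(r){\rm e}^{iM\theta}$.

In the laboratory frame $\delta f=f-f_0$ obeys
\begin{equation}
\label{df}
(\partial_t+{\bf v}\cdot\nabla+S)\,\delta f
=\frac{\nabla U}{m}\cdot\partial_{\bf v}\delta f
+\frac{f_0}{T}\,(\partial_tU-e{\bf v}\cdot{\bf E}),
\end{equation}
where $S=-\nu\Delta_{\rm ang}/2$. Collisions in the oscillating part, including the friction on the oscillating ions, are of relative order $1/k\lambda$ and are omitted. With ${\bf K}_{\bf p}=k{\bf e}_z+{\bf p}$, the first-order amplitudes of $\delta f$ are $\Omega f_MQ_{\bf p}/({\bf K}_{\bf p}\cdot{\bf v}-\Omega-i0)$, where $f_M$ is the Maxwellian.

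Average (\ref{df}) over a period. The term $\overline{f_0\partial_tU}$ is isotropic and drives no solenoidal current. The first term on the right becomes $-\partial_{\bf v}\cdot\boldsymbol{\cal F}/m$, where $\boldsymbol{\cal F}=-\overline{\delta f\,\nabla U}$ has the Fourier components
\begin{equation}
\label{calF}
\boldsymbol{\cal F}_{\bf q}=\frac{T\Omega f_M}{4}\sum_{{\bf p}-{\bf p}'={\bf q}}Q_{\bf p}Q^*_{{\bf p}'}
\left[\frac{i{\bf K}_{\bf p}}{{\bf K}_{{\bf p}'}\cdot{\bf v}-\Omega+i0}
-\frac{i{\bf K}_{{\bf p}'}}{{\bf K}_{\bf p}\cdot{\bf v}-\Omega-i0}\right].
\end{equation}
Direct the $x$ axis along ${\bf q}$ and take a Laplace transform in time, with variable $s$. Define $h(v,v_x)$ by the adjoint equation
\begin{equation}
\label{adj}
(s+iqv_x+S)(v_yh)=v_y .
\end{equation}
Multiplying the averaged equation by $-ev_yh$ and integrating over velocities, we obtain
\begin{equation}
\label{jy}
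j_y=-\frac em\int\boldsymbol{\cal F}_{\bf q}\cdot\partial_{\bf v}(v_yh)\,d^3v
+\frac{n_0e^2}{m}\,\Theta_3E_y,\qquad
\Theta_3=\frac{\langle v_y^2h\rangle_3}{v_T^2},
\end{equation}
where $\langle\cdot\rangle_3$ is the Maxwellian average.

The reflection $v_y\to-v_y$ shows that the coefficient of $Q_{\bf p}Q^*_{{\bf p}'}$ in (\ref{jy}) is odd in $p_y=p_y'$. It is thus already of first order in $p/k$, and to this order we may put $p_x=p_x'=0$ in the bracket of (\ref{calF}). We keep $q$ in $h$. The bracket becomes $2\pi{\bf K}\,\delta({\bf K}\cdot{\bf v}-\Omega)$ with ${\bf K}=(0,p_y,k)$, and
\begin{equation}
{\bf K}\cdot\partial_{\bf v}(v_yh)=p_yh+v_y\,\frac{{\bf K}\cdot{\bf v}}{v}\,\partial_vh .
\end{equation}
For $\Omega\ll kv_T$ the resonance lies on the plane ${\bf K}\cdot{\bf v}=0$, where the last term vanishes. Let $\Theta_2=\langle h\rangle_2$ be the average over the two-dimensional Maxwellian in this plane, which contains the $v_x$ axis. The driven current is then $-(e/m)\Theta_2F_y$, where
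\begin{equation}
\label{F}
{\bf F}_\perp=\sqrt{\frac\pi8}\;n_0T\,\frac{c_s}{v_T}\,{\rm Im}(Q^*\nabla_\perp Q)
\end{equation}
is the transverse part of the Landau force of \cite{Ochs1}. In terms of the vector potential, $q^2A_y=\mu_0j_y$, $E_y=-sA_y$ and $B_z=iqA_y$. Therefore
\begin{equation}
\label{Bq}
B_z({\bf q},s)=-\frac{\Theta_2}{q^2d^2+s\Theta_3}\;\frac{(\nabla\times{\bf F})_z({\bf q},s)}{n_0e},
\qquad d^2=\frac{m}{\mu_0n_0e^2}.
\end{equation}

The function $h$ is found as in the theory of the nonlocal transverse conductivity \cite{Bychenkov}. With $\xi=v_x/v$, Eq.~(\ref{adj}) reads
\begin{equation}
\label{h}
(s+\nu+iqv\xi)h-\frac\nu2\left[(1-\xi^2)\,\partial_\xi^2h-4\xi\,\partial_\xi h\right]=1 .
\end{equation}
Expand $h=\sum_{l\ge1}h_lP_l'(\xi)$ in derivatives of Legendre polynomials. The identity $(2l+1)\xi P_l'=lP_{l+1}'+(l+1)P_{l-1}'$ gives
\begin{equation}
\begin{gathered}
h_1=\frac1{R_1},\qquad h_{l+1}=-\frac{iqv\,l\,h_l}{(2l+1)R_{l+1}},\\
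R_l=s+\frac{l(l+1)}2\,\nu+\frac{l(l+2)\,q^2v^2}{(2l+1)(2l+3)R_{l+1}} .
\end{gathered}
\end{equation}
This continued fraction completes the solution for any $q\lambda$.

In the inductive stage, $|s\Theta_3|\gg q^2d^2$, Eq.~(\ref{Bq}) reduces to
\begin{equation}
\label{batt}
sB_z=-\alpha\,\frac{(\nabla\times{\bf F})_z}{n_0e},\qquad \alpha=\frac{\Theta_2}{\Theta_3}.
\end{equation}
The fluid law of \cite{Ochs2} corresponds to $\alpha=1$.

In the collisional limit $q\lambda\to0$, $|s|\ll\nu_0$, we have $h=1/\nu$. From (\ref{nu}), $\Theta_2=1/\nu_0$ and $\Theta_3=32/3\pi\nu_0$. Comparing the driven current with (\ref{jd}), we find
\begin{equation}
\label{weak}
\alpha=\frac{3\pi}{32},\qquad \eta=\sqrt{\frac\pi8}\;k\lambda\,\varepsilon^2 .
\end{equation}
The fluid law fails here because friction does not vanish with the net current. The wave pushes comparatively slow electrons, while the return current is carried by faster ones which collide less often.

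In the collisionless limit $h=1/(s+iqv_x)$ depends on $v_x$ alone, so
\begin{equation}
\Theta_2=\Theta_3=\int_0^\infty\exp\left(-st-q^2v_T^2t^2/2\right)dt,\qquad \alpha=1 .
\end{equation}
Thermal escape reduces the driven and return currents by the same factor. The fluid law then holds even after many electron transit times.

For $qd\ll1$ and $|s|\ll qv_T$, each harmonic of this collisionless field saturates as $1-\exp(-t/t_q)$, with $t_q=\sqrt{\pi/2}/(q^3d^2v_T)$. The stationary field of a vortex at any $\lambda/D$ is
\begin{equation}
\label{hankel}
B_z^{\rm st}(r)=-\frac{\mu_0e}{m}\int_0^\infty\Theta_2(q,0)\hat F(q)J_0(qr)\,dq,\quad
\hat F=\int_0^\infty F_\theta J_1(qr)\,r\,dr .
\end{equation}
Without collisions $\Theta_2(q,0)=\sqrt{\pi/2}/qv_T$. Since $\int_0^\infty J_1(x)\,dx/x=1$, we obtain
\begin{equation}
B_z^{\rm st}(0)=-\frac\pi4\,\mu_0en_0c_sM\int_0^\infty\varepsilon^2\,dr,\qquad \lambda\gg D .
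\end{equation}

Nonlocal transport cannot raise the stationary field of the $\ell=1$ vortex much above its local value. Multiply (\ref{h}) at $s=0$ by $h^*$ and take the real part at the maximum of $|h|$. The diffusion term is nonnegative there, so $|h|\le1/\nu$ and $|\Theta_2|\le1/\nu_0$. For the profile (\ref{prof}) with $\ell=1$, $\hat F\,dq\propto(2-w){\rm e}^{-w}dw$, where $w=q^2D^2/16$. This function has integral $1$, and its modulus has integral $1+2{\rm e}^{-2}$. By (\ref{hankel}), $|B_z^{\rm st}|$ nowhere exceeds $1+2{\rm e}^{-2}\approx1.27$ times the on-axis value given by (\ref{BLG}) and (\ref{weak}).

\section{Magnetic induction in the optical collider setup}

We first take parameters from the ranges of \cite{Okulov}: laser wavelength $1.05\,\mu$m, $n_0=10^{20}$ cm$^{-3}$, $T=0.5$ keV, $\ell=1$, $D=100\,\mu$m, $\varepsilon_0=0.01$ and duration 100 ps. For a plastic target we use an effective charge $Z=5.3$, a Coulomb logarithm of 7 and $c_s=2\cdot10^5$ m/s. Then $\nu_0\approx10^{12}$ s$^{-1}$, $k\lambda\approx110$ and $B_*\approx3.5$ kG.

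The wave is weak, since $\varepsilon_0^{3/2}k\lambda\approx0.1$, and (\ref{weak}) gives $\eta_0\approx0.007$. The stationary field (\ref{BLG}) is 45 G on the axis, and nonlocal transport cannot raise it above 60 G. Even the largest entrainment at this amplitude, $\eta_0=0.11$ with $\beta=1/2$, would give only 1.6 kG in (\ref{BLG}).

These stationary values are not reached, because $t_D\approx15$ ns. For a constant $\alpha$, Eqs.~(\ref{F}) and (\ref{batt}) give
\begin{equation}
\label{early}
B_z=-\alpha\sqrt{\frac\pi8}\;\frac Te\,\frac{c_s}{v_T}\,\frac{Mt}{r}\,\frac{d\varepsilon^2}{dr}.
\end{equation}
The field is largest at $\rho=1-1/\sqrt2$ and changes sign on the ring $\rho=1$. Its peak at 100 ps is 0.3 G with the collisional value of $\alpha$ and 0.9 G with the collisionless one. Both are at least four orders of magnitude below the estimate of \cite{Okulov}.

Equation (\ref{early}) shows that a thin ring of high charge is much more effective. Take $n_0=2\cdot10^{20}$ cm$^{-3}$, $T=0.4$ keV and $c_s=1.8\cdot10^5$ m/s, so that $\lambda\approx3\,\mu$m. Let $\varepsilon^2=\varepsilon_0^2\exp[-(r-r_0)^2/\Delta^2]$ with $\varepsilon_0=0.05$, $r_0=150\,\mu$m and $\Delta=50\,\mu$m. For $\ell=200$ and $\alpha=3\pi/32$, the field on the inner slope of the ring is about 1 kG after 500 ps. Here $M/kr_0\approx0.25$ and $\varepsilon_0^{3/2}k\lambda\approx0.4$, so the example lies near the edge of the weak-wave regime. It also presumes that the wave can be maintained for this time. Pump depletion and the heating and acceleration of the ions have not been calculated.

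\section{Conclusion}

We have replaced the phenomenological current of the laser singular theta-pinch by a solution of the kinetic equation. For a plane wave in the Lorentz model, at first order in $u/v_T$, the entrained fraction (\ref{eta}), its monotonicity (\ref{mono}) and the bounds (\ref{main}) are exact at every amplitude. They give the stationary field (\ref{Bst}) and the ceiling (\ref{ceil}) to leading order for a wide vortex. Equation (\ref{Bq}) gives the axial field of any weak paraxial wave from collisional to ballistic transport, and it shows where the fluid law of \cite{Ochs2} needs correction.

The ion-acoustic vortex does generate an axial field whose sign is set by the topological charge. This field is much weaker than originally predicted, because the current is normal to the wavefront and is screened by induction. Within the present model the way to raise it is to increase the topological charge together with the amplitude.

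The case in which trapping and nonlocal transport are both strong remains open. So do the extensions of (\ref{main}) to low $Z$ and to magnetized electrons. Laser heating and the associated thermoelectric currents would have to be added in modelling an experiment.

\end{document}
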